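\documentclass{elsart1p}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{bm}

\newcommand{\Nc}{N_c}
\newcommand{\Nf}{N_f}
\newcommand{\Tc}{T_c}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\ep}{\varepsilon}

\begin{document}

\begin{frontmatter}

\title{Suppression of the shear viscosity in the semi-QGP with a finite number of colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the shear viscosity $\eta$ of hot QCD in the background of a Polyakov loop $\ell$, to leading logarithmic order. Earlier work, at infinite $\Nc$, found $\eta\sim\ell^2$. We derive the collision term for any number of colors and flavors and any Wilson line. When it is positive, which we prove in the cases considered, we enclose the viscosity given by the exact solution of the Boltzmann equation between explicit upper and lower bounds. For many colors and no quarks, $\ell^2$ is replaced by approximately $(\ell^2-\Nc^{-2})^2/(\ell^2+\Nc^{-2})$. For three colors and no quarks, $\eta$ is suppressed by two powers of the \emph{adjoint} loop: at $\ell=0.4$ the suppression factor lies between $0.033$ and $0.055$, compared with $0.45$ at infinite $\Nc$. With three colors and three flavors, it lies between $0.355$ and $0.369$ at $\ell=1/3$.
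\end{abstract}

\end{frontmatter}

\section{Introduction: Semi-QGP at finite $\Nc$}

How transport in QCD changes across the deconfining transition is a central question for heavy-ion physics. The measured elliptic flow calls for a small shear viscosity near the critical temperature $\Tc$. This is often taken as a sign of strong coupling.

Hidaka and Pisarski proposed another mechanism \cite{HP1,HP2,HP3}. Just above $\Tc$ the Polyakov loop, $\ell=\tr L/\Nc$, is well below one, and color is only partly ionized. They modeled this ``semi'' quark-gluon plasma (semi-QGP) by a constant thermal Wilson line $L$. Using the leading-log Boltzmann equation of Arnold, Moore and Yaffe \cite{AMY}, they found that $\eta\sim\ell^2$ at small $\ell$. Debnath {\it et al.} \cite{Debnath} recently added the ghost fields of a matrix model, and noted that $\ell\approx1/2$ at the transition is too large to give a very small viscosity.

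These calculations take $\Nc$ to infinity. Color sums for three colors have been carried out for hard probes, such as the jet quenching parameter \cite{Ren}, but to our knowledge not for the viscosity. In addition, the viscosity was obtained with one trial function \cite{HP1}, which in general gives at best a lower bound. To establish that $\eta$ is \emph{small} one needs an upper bound.

Here we remove both restrictions. The number of colors matters because the expansion parameter turns out to be $1/(\Nc\ell)^2$. For the pure $SU(3)$ theory the lattice gives $\ell\approx0.4$--$0.5$ just above $\Tc$ \cite{Gupta}, so this parameter is not small.

\section{Shear viscosity in the semi-QGP}

We begin with an estimate, for orientation only. In kinetic theory $\eta$ is the square of a density divided by a collision rate per unit volume. At infinite $\Nc$ both are proportional to $\ell^2$ for gluons \cite{HP1}. At finite $\Nc$ the gluon density is proportional to $|\tr L|^2-1$, which vanishes at $\ell=1/\Nc$. The collision rate need not vanish there, since a pair of gluons in a color singlet does not feel $L$. Thus the viscosity should fall faster than $\ell^2$.

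For the calculation we use the model of Refs.~\cite{HP1,HP3}, which rests on three assumptions.
\begin{enumerate}
\item Massless quarks and gluons obey the Boltzmann equation. The Wilson line, $L={\rm diag}(u_a)$ with $u_a=e^{i\theta_a}$, acts as an imaginary chemical potential for color.
\item Whatever cancels the net color charge of the background does not scatter. Soft exchange is cut off at momenta $\sim gT$, and we keep the leading term in $\Lambda=\ln(1/g)$.
\item The departure from equilibrium is independent of color. The usual reason is that forward scattering randomizes color much faster than it changes momentum. We take this as part of the model.
\end{enumerate}
We place no restriction on $\Nc$, on $\Nf$, or on the momentum dependence of the solution.

We set $T=1$, $\ep=e^{-p}$ and $\theta_{ab}=\theta_a-\theta_b$. A state of fugacity $u$ has occupation number $n_u=\ep u/(1\mp\ep u)$, with the upper sign for bosons. Here $u=u_a$, $\bar u_a$ and $u_a\bar u_b$ for quarks, antiquarks and gluons. We write $\tilde n_u$ for fermions when the distinction is needed, and $n_B$, $n_F$ for the functions at $u=1$. Define
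\begin{equation}
h_g=-2\sum_{a,b}\Big(1-\frac{\delta_{ab}}{\Nc}\Big)\ln(1-\ep u_a\bar u_b)\,,\qquad
h_q=2\Nf\sum_a\ln|1+\ep u_a|^2 .
\end{equation}
Then $\nu_r=-\partial_ph_r$, for $r=g,q$, is the occupation number summed over color, spin and flavor, with antiquarks included in $q$. The ideal pressure is $\mathcal P=\int_p(h_g+h_q)$, where $\int_p=\int d^3p/(2\pi)^3$.

Consider a flow with velocity $X_{ij}x_j$, where $X$ is symmetric and traceless. The distribution is $n+n(1\pm n)\phi$, with $\phi=\chi_r(p)Y$ and $Y=X_{ij}\hat p_i\hat p_j$. We normalize the angular average of $Y^2$ to one. The Boltzmann equation makes $2(\mathcal S,\phi)-(\phi,\mathcal C\phi)$ stationary, and the stationary value is $15\eta$ \cite{AMY}. The two terms are
\begin{align}
(\mathcal S,\phi)&=-\sum_r\int_p p\,\nu_r'\,\chi_r\,,\\
(\phi,\mathcal C\phi)&=\frac14\sum\int_p\int_{p'}\int v_{\rm rel}\,d\sigma\;
n_1n_2(1\pm n_3)(1\pm n_4)\,(\phi_1+\phi_2-\phi_3-\phi_4)^2 .
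\label{coll}
\end{align}
The sum runs over ordered pairs of initial states, with each final state counted once. Detailed balance holds because the product of the fugacities is conserved. The logarithm comes from the exchange of a soft gluon or a soft quark.

\emph{Gluon exchange.}
Apart from color, $d\sigma/dt=g^4/(4\pi t^2)$. Averaging the momentum transfer $\bm k$ over the azimuth in the center-of-mass frame gives the standard kernel \cite{BB},
\begin{equation}
\int v_{\rm rel}\,d\sigma\,k_ik_j=\frac{g^4\Lambda}{4\pi}
\left[(1-\hat{\bm p}\cdot\hat{\bm p}')\delta_{ij}+\hat p_i\hat p'_j+\hat p'_i\hat p_j\right].
\end{equation}
It multiplies two factors of $\nabla\phi(\bm p)-\nabla\phi(\bm p')$. The angular average of $\nabla_i\phi$ vanishes, and that of $\hat p_j\nabla_i\phi$ is proportional to $X_{ij}$. The cross term is therefore proportional to $-\tr X^2+(\tr X)^2+\tr X^2=0$. In each squared term, the average over the direction of the other particle reduces the bracket to $\delta_{ij}$, and $|\nabla\phi|^2$ averages to $\chi'^2+6\chi^2/p^2$.

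For the color sum, let $E_{ab}$ be the generators of $U(\Nc)$ in the representation of the particle, and let $P_{ab}=\delta_{ab}-1/\Nc$. The color factor of the amplitude is
\begin{equation}
\frac12\sum_{a\ne b}E_{ab}\otimes E_{ba}+\frac12\sum_{a,b}P_{ab}\,E_{aa}\otimes E_{bb}\,.
\end{equation}
The off-diagonal terms lead to distinct final colors, so they interfere neither with one another nor with the diagonal term. At equal energies,
$n_u(1\pm n_{u'})=(n_u-n_{u'})/(1-u'/u)$. With $\partial_a=\partial/\partial\theta_a$, the sums over the states of one particle are then
\begin{align}
\tr\big[nE_{ab}(1\pm n)E_{ba}\big]&=\frac{\tr\big(n[E_{ab},E_{ba}]\big)}{1-u_b\bar u_a}
=\frac{-i(\partial_a-\partial_b)h_r}{1-u_b\bar u_a}\,,\\
\tr\big[nE_{aa}(1\pm n)E_{bb}\big]&=-\partial_a\partial_bh_r\,.
\end{align}
Summing over the other particle, and integrating over its momentum, turns its $h$ into $\mathcal P$. The complete color sum is $W_r/4$, where
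\begin{equation}
W_r(p)=\sum_{a\ne b}\frac{(\partial_ah_r-\partial_bh_r)(\partial_a\mathcal P-\partial_b\mathcal P)}{|u_a-u_b|^2}
+\tr\big[P\,(\partial\partial h_r)\,P\,(\partial\partial\mathcal P)\big]\,.
\label{W}
\end{equation}
Here $\partial\partial h$ is the matrix $\partial_a\partial_bh$. The singularities at $u_a=u_b$ are removable. The contribution to Eq.~(\ref{coll}) is $g^4\Lambda/(64\pi^3)$ times $\sum_r\int dp\,W_r(p^2\chi_r'^2+6\chi_r^2)$.

\emph{Quark exchange.}
For annihilation and for Compton scattering, $|\mathcal M|^2\simeq8g^4s/|t|$ near the pole of the exchanged quark, summed over helicities and apart from color. Thus $\int v_{\rm rel}\,d\sigma=g^4\Lambda/(2\pi pp')$ for each flavor. This is independent of angle, so cross terms between $\bm p$ and $\bm p'$ again vanish.

A quark of color $a$ turns into a gluon by emitting a soft quark of color $c$, with color factor $(1-\delta_{ac}/\Nc)/2$. Define
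\begin{equation}
b_c(p)=\frac12\sum_a\Big(1-\frac{\delta_{ac}}{\Nc}\Big)\big(\tilde n_{u_a}+n_{u_a\bar u_c}\big)\,,\qquad
\beta_c={\rm Re}\,b_c\,.
\end{equation}
Since $\tilde n_u(1+n_{u'})=(\tilde n_u+n_{u'})/(1+u'/u)$, the summed weight of $q\to g$ is $b_c/(1+\bar u_c)$. Likewise, that of $g\to q$ is $b_c/(1+u_c)$. For antiquarks one takes complex conjugates.

In Eq.~(\ref{coll}), annihilation and its inverse together have coefficient one. Compton scattering of quarks, and of antiquarks, each has coefficient one half. With a prime denoting momentum $p'$, the coefficient of $(\phi_q-\phi_g)^2$ at momentum $p$ is
\begin{equation}
\frac{b_c\bar b'_c+\bar b_cb'_c+b_cb'_c+\bar b_c\bar b'_c}{|1+u_c|^2}=\frac{\beta_c\beta_c'}{\cos^2(\theta_c/2)}\,.
\end{equation}
The contribution to Eq.~(\ref{coll}) is $g^4\Lambda/(64\pi^3)$ times $\int dp\,pV(\chi_q-\chi_g)^2$, where
\begin{equation}
V(p)=\frac{8\Nf}{\pi^2}\sum_c\frac{\beta_c(p)}{\cos^2(\theta_c/2)}\int_0^\infty dp'\,p'\beta_c(p')\,.
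\label{V}
\end{equation}

We integrate the source by parts, rescale $\chi$, and restore $T$. The result is
\begin{equation}
\eta=\frac{64\,T^3}{\pi g^4\ln(1/g)}\;I(L)\,,
\label{eta}
\end{equation}
where $60I$ is the stationary value of
\begin{equation}
Q=\int_0^\infty dp\,\Big\{\sum_r\Big[2p^2\nu_r(p\chi_r'+3\chi_r)-W_r(p^2\chi_r'^2+6\chi_r^2)\Big]-pV(\chi_q-\chi_g)^2\Big\}.
\label{Q}
\end{equation}
This holds for all $\Nc$, $\Nf$ and $L$.

\emph{Bounds.}
The occupation numbers are complex, so the signs of the weights are not automatic. Suppose that $W_r>0$ and $V\ge0$ for all $p$. We check this in each case below. Define
\begin{equation}
\av{F}=\frac1{24}\int_0^\infty dp\,p^4F(p)\,,\qquad\text{so that}\quad\av{\ep^k}=k^{-5}.
\end{equation}
The square bracket in Eq.~(\ref{Q}) is identically equal to
\begin{equation}
\frac52\,\frac{p^4\nu_r^2}{W_r}-W_r\Big(p\chi_r'-\frac{p^2\nu_r}{W_r}\Big)^2-6W_r\Big(\chi_r-\frac{p^2\nu_r}{2W_r}\Big)^2 .
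\label{square}
\end{equation}
Hence $Q\le60\sum_r\av{\nu_r^2/W_r}$ for every $\chi$.

When this sum is finite, the linear part of $Q$ is bounded in the norm defined by its quadratic part. By the Riesz theorem there is then a unique solution of finite norm, and it maximizes $Q$. No boundary condition has to be chosen, since functions of compact support are dense: a cutoff function $\zeta(p)$ can be taken with $p\zeta'$ uniformly bounded.

For a lower bound we take $\chi_r=\gamma_rp^2$, as in Refs.~\cite{BMPR,AMY}, and maximize over the two constants $\gamma_r$. With $\bar V=\av{pV}/10$, the two bounds are
\begin{equation}
\frac{\av{\nu_g}^2\av{W_q}+\av{\nu_q}^2\av{W_g}+\bar V\av{\nu_g+\nu_q}^2}{\av{W_g}\av{W_q}+\bar V\av{W_g+W_q}}
\;\le\;I\;\le\;\av{\frac{\nu_g^2}{W_g}}+\av{\frac{\nu_q^2}{W_q}}.
\label{bounds}
\end{equation}
Without quarks they read $\av{\nu_g}^2/\av{W_g}\le I\le\av{\nu_g^2/W_g}$. The idea of bounding transport coefficients from both sides is old; see Ref.~\cite{JSW}. What is special here is that Eq.~(\ref{square}) gives the upper bound as a single integral.

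As a check, take $L=1$ and let $d_A=\Nc^2-1$. Then $\nu_g=2d_An_B$, $\nu_q=4\Nc\Nf n_F$, $V=\Nf d_A^2(n_B+n_F)/(2\Nc)$, and
\begin{equation}
(W_g,\,W_q)=\tfrac43d_A(2\Nc+\Nf)\,\big(\Nc\,n_B(1+n_B),\;\Nf\,n_F(1-n_F)\big).
\end{equation}
The lower bound reproduces Eq.~(1.15) of Ref.~\cite{AMY}. The upper bound is
\begin{equation}
I_*=\frac{3}{2\Nc+\Nf}\left(\frac{d_A}{\Nc}+\frac{4\Nc^2\Nf}{d_A}\right).
\end{equation}
For three colors, the bounds on $\eta g^4\Lambda/T^3$ are $26.98$ and $27.17$ for $\Nf=0$, and $106.4$ and $109.8$ for $\Nf=3$. The numerical solutions of Ref.~\cite{AMY}, $27.126$ and $106.664$, lie between them.

\section{Analytic Results}

We measure the suppression by
\begin{equation}
\mathcal R(L)=I(L)/I_*\,.
\end{equation}
By the check above, this differs from $\eta(L)/\eta(1)$ by less than $0.7\%$ without quarks, and by about $3\%$ for $\Nc=\Nf=3$. All decimal numbers below follow from the displayed formulas and series.

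\emph{Many colors, no quarks.}
We take eigenvalues which follow the Gross-Witten density \cite{GW}, $\rho=(1+2\ell\cos\theta)/2\pi$ with $\ell<1/2$. That is,
\begin{equation}
\theta_a+2\ell\sin\theta_a=\frac{\pi(2a-\Nc-1)}{\Nc}\,.
\end{equation}
As usual, the limit $\Nc\to\infty$ is taken in the coefficients of the kinetic equation.

Up to constants, $h_g=\sum_{a,b}F(\theta_{ab})$ and $\mathcal P=\sum_{a,b}G(\theta_{ab})$. The functions $F$ and $G$ are cosine series, with coefficients $F_k=2\ep^k/k$ and $G_k=2/(\pi^2k^4)$. By the midpoint rule, a sum over eigenvalues equals $\Nc\int\rho$ up to $O(1/\Nc)$, provided that the summand is periodic and its derivative has bounded variation. This covers $F''$ and $G''$. For smooth summands the error is smaller than any power of $1/\Nc$.

It follows that $\partial_ah_g=\Phi(\theta_a)$, where $\Phi'(\theta)=-2\Nc\ell F_1\cos\theta+O(1/\Nc)$. Further,
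\begin{equation}
\partial_a\partial_bh_g=\delta_{ab}\Phi'(\theta_a)-2F''(\theta_{ab})\,.
\end{equation}
This matrix annihilates constant vectors, so $P$ drops out of Eq.~(\ref{W}). The same statements hold for $\mathcal P$, with $G$ in place of $F$. The first term of Eq.~(\ref{W}) becomes
\begin{equation}
4\Nc^2\ell^2F_1G_1\sum_{a,b}\cos^2\frac{\theta_a+\theta_b}2\;\to\;2\Nc^4\ell^2(1+\ell^2)F_1G_1\,.
\label{first}
\end{equation}

At fixed $\ell$ the second term is only $O(\Nc^3)$. Then $\nu_g\to2\Nc^2\ell^2\ep$ and $W_g\to8\Nc^4\ell^2(1+\ell^2)\ep/\pi^2$. The two bounds coincide, and
\begin{equation}
\mathcal R_\infty=\frac{\pi^2}3\,\frac{\ell^2}{1+\ell^2}\,.
\label{Rinf}
\end{equation}
This recovers the known law. Normalizing instead to the lower bound at $L=1$ multiplies $\pi^2/3$ by $\zeta(4)/\zeta(5)^2$, which gives the coefficient $3.31$ of Ref.~\cite{HP1}.

Now hold $\tau=\Nc\ell$ fixed. The second term of Eq.~(\ref{W}) is
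\begin{equation}
4\sum_{a,b}F''(\theta_{ab})G''(\theta_{ab})+O(\Nc)=2\Nc^2\sum_kk^4F_kG_k+O(\Nc)\,,
\end{equation}
which is as large as Eq.~(\ref{first}). Thus
\begin{equation}
\nu_g\to2(\tau^2\ep-n_B)\,,\qquad W_g\to\frac{8\Nc^2}{\pi^2}\big[\tau^2\ep-\ln(1-\ep)\big]>0\,.
\end{equation}
In the upper bound we use $-\ln(1-\ep)\ge\ep$ and $\av{n_B^2/\ep}=\zeta(4)$. We obtain
\begin{equation}
\frac{(\tau^2-\zeta(5))^2}{\tau^2+\zeta(6)}\;\le\;\frac{3\Nc^2}{\pi^2}\,\mathcal R\;\le\;
\frac{(\tau^2-\zeta(5))^2+\zeta(4)-\zeta(5)^2}{\tau^2+1}\,.
\label{cross}
\end{equation}
Here $\zeta(5)\approx1.037$, $\zeta(6)\approx1.017$ and $\zeta(4)-\zeta(5)^2\approx0.007$, so the bounds are very close. The law $\eta\sim\ell^2$ is their limit for $\Nc\ell\gg1$. The viscosity has a deep minimum near $\ell=1/\Nc$.

\emph{Three colors: the weights.}
For real $\ell$ between $0$ and $1$ the eigenvalues are $\theta_a=(\theta,0,-\theta)$, with $0\le\theta\le2\pi/3$. No assumption about their distribution is needed. We write
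\begin{equation}
x=\frac\theta\pi\,,\quad y=y_1=\cos\theta=\frac{3\ell-1}2\,,\quad y_2=\cos2\theta\,,\quad z=\cosh p\,,\quad f=\frac{\Nf}3\,.
\end{equation}
The gradient of $-h_r$ is $4\sigma\,(1,0,-1)$. The matrix $-P(\partial\partial h_r)P$ has eigenvalues $4\mu_3$ and $4\mu_8$, along $(1,0,-1)$ and $(1,-2,1)$. Let $S(\theta)=\sum_k\ep^k\sin k\theta=\sin\theta/[2(z-\cos\theta)]$ and $\tilde S(\theta)=-S(\theta+\pi)$. Then
\begin{align}
(\sigma,\mu_3,\mu_8)_g&=\big(S(\theta)+S(2\theta),\;S'(\theta)+2S'(2\theta),\;3S'(\theta)\big),\\
(\sigma,\mu_3,\mu_8)_q&=\Nf\big(\tilde S(\theta),\;\tilde S'(\theta),\;\tfrac13\tilde S'(\theta)+\tfrac23\tilde S'(0)\big).
\end{align}
We integrate over momentum using $\sum_k\sin k\theta/k^3=\theta(\pi-\theta)(2\pi-\theta)/12$. The corresponding triple for $\mathcal P$ is $(\theta j,m_3,m_8)/4$, where
\begin{equation}
\begin{gathered}
j=2-5x+3x^2+f(1-x^2)\,,\\
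m_3=2-10x+9x^2+f(1-3x^2)\,,\qquad m_8=j-x\,.
\end{gathered}
\end{equation}
For $f=0$, $m_3$ and $m_8$ agree with the gluonic parts of the diagonal screening masses in Ref.~\cite{Ren}. Define
\begin{equation}
K=\frac{2(2+y)\,\theta j}{\sin\theta}\,,\qquad m=m_3+3m_8\,,\qquad \xi_i=y_i-\frac{1-y_i^2}{z-y_i}\,,
\end{equation}
so that $-1\le\xi_i\le y_i$. Equation~(\ref{W}) gives $W_r=4(K\sigma/\sin\theta+m_3\mu_3+m_8\mu_8)$, or
\begin{align}
W_g&=\frac{2A}{z-y}+\frac{2B}{z-y_2}\,,\qquad A=K+m\xi_1\,,\quad B=2yK+2m_3\xi_2\,,\label{Wg}\\
W_q&=\frac{2\Nf}{z+y}\left[K+\Big(m_3+\frac{m_8}3\Big)\frac{zy+1}{z+y}+\frac{2m_8}3\,\frac{z+y}{z+1}\right].\label{Wq}
\end{align}

\emph{Three colors: positivity.}
We show that Eq.~(\ref{bounds}) applies for $\Nf=0$ and all $0\le\ell\le1$, and for $\Nf=2,3$ and $\ell\ge1/6$.

The function $\theta-3\sin\theta/(2+\cos\theta)$ has derivative $(1-y)^2/(2+y)^2$, so $K\ge6j$. For $0\le f\le1$ and $0\le x\le2/3$ the polynomials satisfy
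\begin{equation}
-1\le m_3\le j\,,\qquad -\tfrac23\le m_8\le j\,,\qquad m\le4j-x(8-6x)\,.
\end{equation}
Also, $m_3>0$ for $x\le1/4$ and $m_3<0$ for $x\ge2/5$. Since $m_3$ and $m$ are linear in $f$, it suffices to check these statements at $f=0$ and $1$.

Consider $W_g$ for $x\le1/2$, where $y\ge0$, $j\ge1/4$ and $m\ge-3/2$.
If $m\ge0$, then $A\ge6j-4j>0$. If $m<0$, then $y<1$ and $A\ge\frac32(1-y)>0$.
If $m_3\ge0$, then $x<2/5$, so $y>1/6$ and $B\ge2(6y-1)j>0$. If $m_3<0$, then $x>1/4$, so $\xi_2\le y_2<0$ and again $B>0$.

For $x>1/2$ we have $y_2\le y<0$ and $m_3\xi_2>0$. Therefore
\begin{equation}
W_g>\frac{2\,[(1+2y)K+m\xi_1]}{z-y}\,.
\end{equation}
If $m\le0$ the numerator is not negative. If $m>0$, then $m\le12-28x+12x^2$ forces $m\le1$ and $x<7/12$, so that $1+2y>1/3$. Moreover $4j>x(8-6x)\ge5/2$, so that $K>15/4$. Hence $(1+2y)K>m$, and $W_g>0$ in all cases.

For quarks, the bracket in Eq.~(\ref{Wq}) is at least $K-|m_3|-|m_8|$. For $\Nf=2,3$ we have $j\ge5f/9\ge10/27$. Then $|m_3|\le2.7j$ and $|m_8|\le1.8j$, and so $W_q>0$. These strict inequalities persist at $z=\infty$, so the upper bound in Eq.~(\ref{bounds}) is finite.

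Lastly, let $\psi(s)=1/(z-s)$, which is increasing and convex. Then $\beta_3=\beta_1$, and
\begin{align}
\frac{4\beta_1}{\sinh p}&=\big[\tfrac23\psi(1)+\psi(y)-\tfrac53\psi(-y)\big]+\big[\psi(y_2)-\psi(-1)\big],\label{beta1}\\
\frac{4\beta_2}{\sinh p}&=\frac4{3(z^2-1)}+\frac{4y}{z^2-y^2}\,.\label{beta2}
\end{align}
By convexity, $\frac23\psi(1)+\psi(y)\ge\frac53\psi\big(\frac{2+3y}5\big)$, which is at least $\frac53\psi(-y)$ for $y\ge-1/4$. Equation~(\ref{beta2}) is positive for $y\ge-1/3$. Thus $V\ge0$ for $\ell\ge1/6$.

\emph{Three colors, no quarks.}
We make the bounds explicit for $1/3\le\ell\le1/2$, which contains the lattice value at $\Tc^+$. In this range
\begin{equation}
0\le y\le\tfrac14\,,\quad \tfrac25<x\le\tfrac12\,,\quad -\tfrac32\le m<0\,,\quad -\tfrac34\le m_3<-0.56\,,\quad y_2\le-\tfrac78\,.
\end{equation}
The adjoint loop is $\ell_A=(9\ell^2-1)/8=y(1+y)/2$. We also need the value of $A+B$ at $z=\infty$,
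\begin{equation}
\omega=(1+2y)K+my+2m_3y_2\,.
\end{equation}
Since $d(xj)/dx=m_3<0$, we have $K\ge4\theta j\ge\pi/2$. Hence $\omega\ge K+2m_3y_2>2.5$.

In Eq.~(\ref{Wg}), $A$ and $B$ are positive and decrease with $z$. Using $1/(z+1)\le1/(z-y_i)\le32\ep/15$, we find
\begin{equation}
\frac{\omega\,\ep}{(1+\ep)^2}\;\le\;\frac{W_g}4\;\le\;\frac{16}{15}\,\omega\,\ep+4.22\,\ep^2 .
\label{Wbounds}
\end{equation}
The last coefficient bounds $\frac{512}{225}\,[\,|m|+2|m_3|(1-y_2^2)\,]$. In particular, $\av{W_g}\le4\times1.12\,\omega$.

The summed occupation number is $\nu_g=16\sum_ka_k\ep^k$, with $a_k=\cos k\theta\,(1+\cos k\theta)/2$. Here $a_1=\ell_A$, $a_2\ge-\ell_A/2$ and $a_3\ge-3\ell_A$. Further, $a_4\ge1/4$, which in $\sum_k a_k/k^5$ outweighs all higher terms, since $a_k\ge-1/8$. Thus
\begin{equation}
\av{\nu_g}\ge16\Big(1-\frac1{64}-\frac1{81}\Big)\ell_A\,.
\label{nulow}
\end{equation}
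Summing the series instead gives
\begin{equation}
\frac{\nu_g}{16}=n_B(4p)+\frac{\sinh p}4\left[\frac y{z(z-y)}+\frac{y^2}{(z+1)(z-y_2)}\right],
\end{equation}
from which
\begin{equation}
0<\frac{\nu_g}{16}\le n_B(4p)+\frac{16}{15}\,\ell_A\,\ep\,.
\label{nuup}
\end{equation}
At $\ell=1/3$ the gluons are distributed exactly as if the temperature were $T/4$.

Let $e_k=\av{\ep^k(1+\ep)^2}=k^{-5}+2(k+1)^{-5}+(k+2)^{-5}$. Inserting Eqs.~(\ref{Wbounds}) and (\ref{nuup}) into the upper bound gives three sums:
\begin{equation}
e_1<1.067\,,\qquad\sum_{k\ge1}e_{4k}<0.00184\,,\qquad\sum_{k\ge2}(k-1)\,e_{4k-1}<0.0002\,.
\label{sums}
\end{equation}
With Eq.~(\ref{nulow}) for the lower bound, and $I_*=4/3$, we arrive at
\begin{equation}
\frac{48}\omega\;0.84\,\ell_A^2\;\le\;\mathcal R\;\le\;\frac{48}\omega\left(1.22\,\ell_A^2+0.004\,\ell_A+0.0002\right).
\label{main}
\end{equation}
Up to a small remainder, the viscosity is suppressed by two powers of the adjoint loop. Table~\ref{tab} compares this with infinite $\Nc$. At the same $\ell$, the suppression for three colors is stronger by a factor of more than $2$ at $\ell=1/2$, more than $8$ at $\ell=0.4$, and more than $100$ at $\ell=1/3$.

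\begin{table}[h]
\caption{The ratio $\mathcal R$ without quarks, from Eq.~(\ref{main}) for three colors and from Eq.~(\ref{Rinf}) for infinite $\Nc$.}
\label{tab}
\begin{center}
\begin{tabular}{ccccc}
\hline
$\ell$ & $\ell_A$ & $\omega$ & $\Nc=3$ & $\Nc=\infty$\\
\hline
$1/3$ & $0$ & $3.07$ & $\mathcal R<0.0032$ & $0.329$\\
$0.4$ & $0.055$ & $3.63$ & $0.033<\mathcal R<0.055$ & $0.454$\\
$1/2$ & $0.156$ & $4.88$ & $0.20<\mathcal R<0.31$ & $0.658$\\
\hline
\end{tabular}
\end{center}
\end{table}

\emph{Three colors, three flavors.}
Equation~(\ref{bounds}) determines the viscosity within explicit limits for every $\ell\ge1/6$. We evaluate it at $\ell=1/3$, where $\theta=\pi/2$, $K=2\pi$ and $m_8=-m_3=1/2$. Then
\begin{equation}
\begin{gathered}
\nu_g=16\,n_B(4p)\,,\qquad \nu_q=12\,[\,n_B(p)-4n_B(4p)\,]\,,\\
W_g=\frac{4\pi}z-\frac2{z^2}+\frac2{z+1}\,,\qquad W_q=W_g+\frac{8\pi}z\,,\qquad
V=\frac5{3\sinh p}+\frac2{\sinh2p}\,.
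\end{gathered}
\end{equation}
Expanding in $\ep$ gives $\av{\nu_g}=0.0162$, $\av{\nu_q}=12.3945$, $\av{W_g}=28.588$, $\av{W_q}=78.660$ and $\bar V=1.7004$. The lower bound is $I>1.914$.

For the upper bound, $z\ge1$ implies $W_g\ge(4\pi-1)/z$ and $W_q\ge(12\pi+2)/(z+1/9)$. Also,
\begin{equation}
0<\frac{\nu_q}{12}=\frac{\ep+2\ep^2+3\ep^3}{1+\ep+\ep^2+\ep^3}\le\ep+\ep^2+\ep^3 .
\end{equation}
The quark term is then less than $1.9845$. By the last sum in Eq.~(\ref{sums}), the gluon term is less than $0.0023$. With $I_*=97/18$,
\begin{equation}
0.355<\mathcal R<0.369\,.
\end{equation}
The stress is carried almost entirely by quarks. The result is close to the value $0.36$ given by the small-$\ell$ formula of Ref.~\cite{HP1} at infinite $\Nc=\Nf$. At this point, then, the limit of large $\Nc$ works well with three flavors, although it fails badly for gluons alone.

\section{Summary}

We have derived the leading-log Boltzmann equation for shear flow in the semi-QGP at arbitrary $\Nc$, $\Nf$ and Wilson line, and bounded the resulting viscosity from above and below. Without quarks, the law $\eta\sim\ell^2$ requires $\Nc\ell\gg1$. It is replaced by Eq.~(\ref{cross}) for many colors and by Eq.~(\ref{main}) for three. At the lattice values of the loop, the pure $SU(3)$ viscosity is suppressed considerably more than the large-$\Nc$ calculation indicates.

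The bounds are exact statements about the kinetic model of Sec.~2, and they share its limitations. The constant under the logarithm is not determined, so we quote no value of $\eta/s$. For $\ell<1/\Nc$ the summed gluon occupation number is negative at large momentum, and the quasiparticle picture is doubtful there. The second assumption also matters. The first term of Eq.~(\ref{W}) is proportional to the color charge density of the scatterers, which is known to enter the gluon self energy \cite{HP1}. Fields which both neutralize this charge and scatter, as in the matrix model of Ref.~\cite{Debnath}, can therefore change the collision term at leading order. We have not included them.

Within the model, the strong suppression near $\ell=1/3$ is particular to the theory without quarks. This suggests that lattice results for the viscosity of the pure gauge theory near $\Tc$ should not be carried over directly to heavy-ion collisions.

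\end{document}
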